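\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\mic}{\mathrm{mic}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Eigenstate thermalization and thermalization of all initial states in Deutsch's sparse banded model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deutsch's model consists of a fixed Hamiltonian and a weak random perturbation, which is banded and possibly sparse. We prove that, for any given observable, most such perturbations make every initial state in an energy window equilibrate within a time set by the golden rule rate. The strong eigenstate thermalization hypothesis (ETH) follows, for diagonal and off-diagonal matrix elements. Nothing is assumed about the perturbed eigenvectors or energy gaps. In dimension $D$, a number of non-zero entries per row that is polynomial in $\log D$ suffices, and their positions may be prescribed.
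\end{abstract}

\tableofcontents

\section{Introduction}
\label{s1}

Why an isolated quantum system forgets its initial condition is commonly explained by the ETH: each energy eigenstate is supposed to give thermal expectation values by itself \cite{deu,sre,rig}. Deutsch \cite{deu} supported this idea by adding a random matrix $V$ to a Hamiltonian $H_0$. A realistic $V$ is banded in the eigenbasis of $H_0$, since it transfers only a limited energy. It is also very sparse, since a few-body interaction couples each state of $N$ particles to polynomially many others, out of $D=e^{O(N)}$.

Reimann \cite{rei} derived the ETH for such ensembles from assumed properties of the overlaps between perturbed and unperturbed eigenvectors, including their independence. He also pointed out that his argument gives equilibration or thermalization, but not both for the same system. Later work accounted for correlations between the overlaps \cite{nat} and, by supersymmetry methods, obtained thermalization of a fixed initial state \cite{rd}. The authors of \cite{rd} note that their estimates do not give the ETH for all eigenstates simultaneously.

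Mathematical proofs of the ETH are available for Wigner matrices \cite{ces}, for general mean-field ensembles \cite{er,ehr}, and for a Wigner matrix added to an arbitrary $H_0$ \cite{ceh}. Further results concern band matrices without a growing diagonal \cite{yy,erb} and permutation invariant ensembles, including sparse ones \cite{hk}. None of these covers a perturbation that is both sparse and banded with respect to $H_0$.

Here we treat that case rigorously and obtain more than the ETH. With high probability, \emph{all} initial states, even those tailored to the sampled $V$, equilibrate within an explicit finite time. They also thermalize if the unperturbed microcanonical averages vary slowly with energy. The proof establishes an operator inequality in an infinite-dimensional model and transfers it to finite matrices by the theorems of \cite{bbv,bv}. These two theorems are the only non-elementary probabilistic input.

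\section{Equilibration, thermalization, and ETH}
\label{s2}

Let $H$ be a Hamiltonian on $\mathbb C^D$, $D\ge2$, with orthonormal eigenvectors $|n\rangle$ and eigenvalues $E_n$. Let $P$ be its spectral projector onto a bounded interval $I$. States evolve as $\rho(t)=e^{-iHt}\rho\, e^{iHt}$. Observables $A$ are Hermitian and scaled so that $\|A\|\le1$.

Our goal is to find a real function $a$, a time $T$, and a small $\epsilon$ such that
\begin{equation}
\frac1T\int_0^T\big|\Tr\{\rho(t)A\}-\Tr\{\rho\,a(H)\}\big|\,dt\le\epsilon
\qquad\text{for every state }\rho=P\rho P .
\label{goal}
\end{equation}
This property has three consequences.

First, $\rho(t_0)$ is again an admissible initial state. Hence (\ref{goal}) holds in every time interval of length $T$, and with $2\epsilon$ in every longer one. By Markov's inequality, deviations above a resolution limit $\delta A$ occupy at most a fraction $2\epsilon/\delta A$ of any such interval. This is equilibration.

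Second, the strong ETH holds:
\begin{equation}
\big|\langle m|A|n\rangle-\delta_{mn}\,a(E_n)\big|\le2\epsilon
\qquad\text{for all }E_m,E_n\in I .
\label{eth}
\end{equation}
For $m=n$, take $\rho=|n\rangle\langle n|$. For $m\ne n$, compare the two states $(|m\rangle\pm e^{i\varphi}|n\rangle)/\sqrt2$. Their expectation values differ by $2\Re(e^{i\varphi+i(E_m-E_n)t}\langle m|A|n\rangle)$, and averaging over $\varphi$ gives $|\langle m|A|n\rangle|\le\pi\epsilon/2$.

Third, let $\rho_\mic$ be the microcanonical ensemble of $H$ in a window $I_\mic\subseteq I$. Since $\rho_\mic$ also satisfies (\ref{goal}), every $\rho$ supported in $I_\mic$ obeys
\begin{equation}
\frac1T\int_0^T\big|\Tr\{\rho(t)A\}-\Tr\{\rho_\mic A\}\big|\,dt
\le2\epsilon+\sup_{E,E'\in I_\mic}|a(E)-a(E')| .
\label{therm}
\end{equation}
This is thermalization, provided the last term is small. We return to that term in Sect.~\ref{s6}.

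\section{Random matrix model and main result}
\label{s3}

\subsection{The model}
\label{s3a}

All matrices are written in an eigenbasis of $H_0$, whose eigenvalues are $E_n^0$. The perturbation $V$ is Hermitian. Its entries $V_{mn}$, $m\le n$, are independent, have mean zero, and may be real or complex. We set $s_{mn}:=\mathbb E|V_{mn}|^2$ and let $R$ and $\sigma$ be bounds such that
\begin{equation}
|V_{mn}|\le R,\qquad \sum_n s_{mn}\le\sigma^2 .
\label{Rs}
\end{equation}
Sparse matrices are included, because an entry may vanish identically or with high probability.

We group the levels into cells $\cB_\alpha:=\{n:x_\alpha\le E_n^0<x_\alpha+\delta\}$, where $x_\alpha:=\alpha\delta$ and $\alpha\in\mathbb Z$. Empty cells are ignored. Let $\Delta$ be the band width, $\Gamma$ the golden rule rate, and $b\ge1$ a constant. The neighbourhoods of $I$ of radii $\Gamma$ and $2\Delta$ are denoted by $I'$ and $I''$. We make three assumptions.

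\medskip\noindent
(A1) \emph{Coarse-grained rates.} The sum $w_{\alpha\beta}:=\sum_{n\in\cB_\beta}s_{mn}$ is the same for all $m\in\cB_\alpha$.

\medskip\noindent
(A2) \emph{Band structure.} We have $w_{\alpha\beta}\le b\Gamma\delta$, and $w_{\alpha\beta}=0$ for $|x_\alpha-x_\beta|>\Delta$. Cells with $x_\alpha\in I''$ are non-empty. For $x_\alpha,x_\beta\in I''$ with $|x_\alpha-x_\beta|\le\Delta$, we have $w_{\alpha\beta}=\delta f(x_\alpha,x_\beta)$. Here $f(x,y)$ is defined for $x,y\in I''$ with $|x-y|\le\Delta$, takes values in $[0,b\Gamma]$, has Lipschitz constant at most $b\Gamma/\Delta$, and satisfies $\pi f(x,x)\ge\Gamma$.

\medskip\noindent
(A3) \emph{Mixing.} There is $\lambda\in[0,1)$ such that each stochastic matrix $(s_{mn}/w_{\alpha\beta})_{m\in\cB_\alpha,n\in\cB_\beta}$ with $w_{\alpha\beta}>0$ multiplies the root mean square of any vector of mean zero by at most $\lambda$.

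\medskip
Some assumption like (A3) is needed, since two uncoupled copies of a system still satisfy (A1) and (A2). We put
\begin{equation}
\kappa:=1+\frac{\log D}{\log(1/\lambda)},\qquad \sigma^2:=3b\Gamma\Delta ,
\end{equation}
with $\kappa=1$ for $\lambda=0$. The average of the diagonal elements of $A$ over $\cB_\alpha$ is denoted by $\bar A_\alpha$. Finally, the shift and width of a level at energy $E$ are the real and imaginary parts of
\begin{equation}
\varsigma(E):=\int_{E-\Delta}^{E+\Delta}\frac{f(E,y)-f(E,E)}{y-E}\,dy+i\pi f(E,E).
\end{equation}

\subsection{Main result}

Throughout, $c$ and $C$ are sufficiently small and sufficiently large positive constants. They, and the constants in $O(\cdot)$, depend only on $b$.

\begin{theorem}
\label{t1}
Assume (A1)--(A3) and $\Gamma\le c\Delta$. Let $T$ and $\tau$ satisfy $\delta\le1/T\le c\Gamma$ and
\begin{equation}
\tau\ge\log D+(|I|+\Gamma)T,\qquad R\,\sigma^2\,T^3\,\tau^2\le c .
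\label{cond}
\end{equation}
For every observable $A$ there is a non-random function $a$ such that, with probability at least $1-e^{-\tau}$, the Hamiltonian $H=H_0+V$ satisfies (\ref{goal}), and hence (\ref{eth}) and (\ref{therm}), with
\begin{equation}
\epsilon=C\Big(\frac{\kappa^2}{\Gamma T}\Big)^{1/6}.
\label{eps}
\end{equation}
On the same event, this holds for every Hermitian $H$ with $\|(H-H_0-V)P\|\le1/T$.

The function $a$ depends on $A$ only through the $\bar A_\alpha$, and does so linearly. It is bounded by $C$ and has Lipschitz constant at most $C/\Gamma$. For $E\in I$ it is the Breit--Wigner average
\begin{equation}
a(E)=\frac\delta\pi\sum_\alpha\bar A_\alpha\,\Im\frac1{x_\alpha-E-\varsigma(E)}+O(\theta),
\qquad
\theta:=\sqrt{\frac\Gamma\Delta}\,\log\frac\Delta\Gamma+\frac\pi{\Gamma T}.
\label{BW}
\end{equation}
\end{theorem}

The error $\theta$ concerns only the explicit formula for $a$. The error (\ref{eps}) can tend to zero at fixed coupling $\Gamma/\Delta$. The freedom in $H$ allows small violations of (A1) and (A2), as well as small correlated additions to $V$.

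\subsection{Examples}
\label{s3c}

(i) \emph{The standard ensemble} \cite{deu,rei,wig,fyo}. Let $E_n^0=n\delta$, and let $s_{mn}=\delta f(E_m^0,E_n^0)$ inside the band, with symmetric $f$ as in (A2). Each cell contains one level, so (A1) and (A3) hold trivially and $\kappa=1$. Let each entry in the band be retained with probability $\mathsf p$. A retained entry is $\sqrt{s_{mn}/\mathsf p}$ times a bounded, centred random variable of unit variance.

A row then has on average at most $Z:=(2\Delta/\delta+1)\mathsf p$ non-zero entries, and $R^2=O(\Gamma\Delta/Z)$. Condition (\ref{cond}) is satisfied if
\begin{equation}
Z\ge C\,(\Gamma\Delta T^2)^3\,\tau^4 .
\end{equation}
For fixed $\Gamma$, $\Delta$, and $|I|$, we can therefore achieve $\epsilon\to0$ as soon as $Z/(\log D)^4\to\infty$. For $Z\ge(\log D)^{10}$, the choice $T\propto Z^{1/10}$ gives $\epsilon=O(Z^{-1/60})$. If $Z$ grows like a power of $D$, this error is exponentially small in the system size.

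(ii) \emph{Exponential level density.} Let the cells contain $D_\alpha$ levels, placed arbitrarily and possibly degenerate. Take $s_{mn}=\delta f_0(x_\alpha-x_\beta)/\sqrt{D_\alpha D_\beta}$ inside the band, with an even profile $f_0$ as in (A2). Then $\lambda=0$, and (A2) holds if the entropy $\log D_\alpha$ has slope $O(1/\Delta)$ as a function of $x_\alpha$. The entries may be diluted as in (i).

(iii) \emph{Prescribed sparsity.} In (ii), keep only the entries on a fixed biregular graph between each pair of cells, and rescale them to preserve $w_{\alpha\beta}$. Then $\lambda$ is the largest normalized second singular value of these graphs. For expanders, $\kappa=O(\log D)$, and degrees equal to a fixed power of $\log D$ again suffice. Here the ensemble need not have any permutation symmetry.

\section{General framework}
\label{s4}

We first reduce (\ref{goal}) to deterministic conditions on vectors with $D$ components. In this section $H_0$, the variances $s_{mn}$, and the coupling strength are arbitrary. We assume only (\ref{Rs}) and $\sigma\ge\Gamma\ge\eta:=\pi/T$.

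\subsection{A criterion}

Put $\cS[X]:=\mathbb E[VXV]$. We identify diagonal matrices with vectors, on which $\cS$ acts as the matrix $(s_{mn})$. Let $\omega_k:=k\eta$ run through the multiples of $\eta$ in $I'$. Their number $K$ is at most $C\tau$. For $z_k:=\omega_k+i\eta$, let $M_k$ be a diagonal solution of the Dyson equation
\begin{equation}
M^{-1}=H_0-z-\cS[M],\qquad \Im M>0 .
\label{dyson}
\end{equation}
Its imaginary part reads
\begin{equation}
\Im M=\gamma|M|^2,\qquad\gamma:=\eta+\cS[\Im M].
\label{gam}
\end{equation}
For each pair $k,k'$ define
\begin{equation}
\cT_+X:=\cS[M_k^*XM_{k'}],\qquad\cT_-X:=\cS[M_kXM_{k'}].
\end{equation}
Let $A_{\rm d}$ be the diagonal part of $A$. The conditions are as follows.

\medskip\noindent
(C1) For all $k$: $\ \|M_k\|\le b/\Gamma$, $\ \gamma_k\le b\Gamma$, and $\ \cS[|M_k|^2]\le\frac14+b\gamma_k/\Gamma$.

\medskip\noindent
(C2) There are $\kappa\ge1$ and a real function $a$, bounded by $b$ and with Lipschitz constant at most $b/\Gamma$, such that for all $k,k'$ and both signs some diagonal $B$ satisfies
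\begin{equation}
(1-\cT_\pm)B=\cT_\pm\big(A_{\rm d}-a(\omega_k)\big),\qquad
\|B\|\le\kappa\Big(1+\frac{|\omega_k-\omega_{k'}|}\Gamma\Big)^{-2/3}.
\label{poisson}
\end{equation}

\begin{theorem}
\label{t2}
Assume (C1), (C2), and (\ref{cond}). With probability at least $1-e^{-\tau}$, every Hermitian $H$ with $\|(H-H_0-V)P\|\le2/T$ satisfies (\ref{goal}), with $\epsilon$ from (\ref{eps}).
\end{theorem}

The proof occupies the rest of this section.

\subsection{Incoming and outgoing waves}

Write the Gaussian matrix with the same covariance as $V$ as $\sum_lg_lV_l$, with Hermitian $V_l$ and independent standard Gaussians $g_l$. Let $e_l$ be the creation operators on the full Fock space $\mathcal F$, so that $e_l^*e_{l'}=\delta_{ll'}$. The free model \cite{bbv} acts on $\mathbb C^D\otimes\mathcal F$ as
\begin{equation}
H_{\rm f}:=H_0+\ell+\ell^*,\qquad\ell:=\sum_lV_l\otimes e_l .
\end{equation}
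We need only one property of it: $\ell^*X\ell=\cS[X]$ for every $D\times D$ matrix $X$.

Fix $k$ and drop it from the notation. Put $L_+:=-M\ell$ and $L_-:=-M^*\ell$. The next lemma says that an approximate eigenvector of $H_{\rm f}$ is nearly a sum of two waves, each lying in the range of many creation operators.

\begin{lemma}
\label{l1}
Under (C1), $\|L_\pm^j\|\le2b$ for all $j\ge0$. For any vector $\psi$, let $r:=\|(H_{\rm f}-z)\psi\|/\eta$. There are vectors $p,q$ of norm at most $2r$ such that
\begin{equation}
\psi^{(j)}:=\frac{L_+^jq-L_-^jp}{2i}
\qquad\text{obeys}\qquad
\|\psi-\psi^{(j)}\|\le4r\sqrt{bj\eta/\Gamma}\quad\text{for all }j\ge0 .
\label{waves}
\end{equation}
\end{lemma}

\begin{proof}
Write $\|v\|_\gamma^2:=\langle v,\gamma v\rangle$. By (\ref{gam}) and (C1),
\begin{equation}
\|L_\pm v\|_\gamma^2=\|v\|_\gamma^2-\eta\|v\|^2,\qquad
\|L_\pm v\|\le\tfrac12\|v\|+\sqrt{b/\Gamma}\,\|v\|_\gamma .
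\label{L}
\end{equation}
Hence $\|L_\pm^{j+1}v\|\le\frac12\|L_\pm^jv\|+b\|v\|$, which gives the first claim.

Equation (\ref{dyson}) is equivalent to the factorization $H_{\rm f}-z=(1+\ell^*M)(M^{-1}+\ell)$. The same holds with $\bar z$ and $M^*$. Define
\[
p:=\gamma^{-1}(M^{-1}+\ell)\psi,\qquad q:=\gamma^{-1}\big((M^*)^{-1}+\ell\big)\psi .
\]
Then $q-p=2i\psi$, and
\[
(1-L_-^*)\gamma p=(H_{\rm f}-z)\psi,\qquad(1-L_+^*)\gamma q=(H_{\rm f}-\bar z)\psi .
\]
Both right hand sides have norm $\eta r$. Expanding the square and using the first relation in (\ref{L}), we get
\begin{equation}
\|p-L_-^jp\|_\gamma^2=\sum_{l=0}^{j-1}\Big(2\Re\langle(H_{\rm f}-z)\psi,L_-^lp\rangle-\eta\|L_-^lp\|^2\Big)\le j\eta r^2 .
\label{energy}
\end{equation}
For $j=1$, non-negativity of the left hand side gives $\|p\|\le2r$. The same estimates hold for $q$ and $L_+$. Thus $\xi_j:=\psi-\psi^{(j)}$ satisfies $\xi_0=0$ and $\|\xi_j\|_\gamma\le r\sqrt{j\eta}$.

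It remains to remove the weight $\gamma$, which is tiny far from the energy $\omega_k$. From $\psi-L_+\psi=M\gamma p$ and $L_+-L_-=2iM\gamma L_-$ we obtain
\[
\xi_{j+1}=L_+\xi_j+M\gamma\,(p-L_-^{j+1}p).
\]
By (\ref{gam}), $\|M\gamma v\|^2\le\|M\|\,\|v\|_\gamma^2$. Together with (\ref{L}) and (\ref{energy}), this yields
\[
\|\xi_{j+1}\|\le\tfrac12\|\xi_j\|+2r\sqrt{b(j+1)\eta/\Gamma},
\]
and (\ref{waves}) follows by induction.
\end{proof}

\subsection{An operator inequality}

Let $\chi$ be a real function on $[0,2T]$ with $|\chi|\le1$, and put $\hat\chi_l:=(2T)^{-1}\int_0^{2T}\chi(t)e^{il\eta t}dt$. The matrix $(\hat\chi_{k-k'})$ has norm at most one, and $\sum_l|\hat\chi_l|^2\le1$. On $K$-tuples of vectors $\Psi=(\psi_k)$, define the Hermitian operator $\mathbf A_\chi$ by
\begin{equation}
\langle\Psi,\mathbf A_\chi\Psi\rangle:=\Re\sum_{k,k'}\hat\chi_{k-k'}\langle\psi_k,(A-a(\omega_k))\psi_{k'}\rangle .
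\label{Achi}
\end{equation}
Then $\|\mathbf A_\chi\|\le1+b$. Put also $\mathbf Y_{\rm f}:=\bigoplus_k(H_{\rm f}-\omega_k)$.

\begin{lemma}
\label{l2}
We have $\mathbf A_\chi\le\epsilon_0(1+\mathbf Y_{\rm f}^2/\eta^2)$ with $\epsilon_0=C(\kappa^2\eta/\Gamma)^{1/6}$.
\end{lemma}

\begin{proof}
Normalize $\Psi$ by $\langle\Psi,(1+\mathbf Y_{\rm f}^2/\eta^2)\Psi\rangle=1$, and apply Lemma~\ref{l1} to each $\psi_k$. Then $\sum_kr_k^2=1$. Replacing every $\psi_k$ by $\psi_k^{(j)}$ therefore changes (\ref{Achi}) by at most $C\sqrt{j\eta/\Gamma}$.

After this replacement there are four kinds of terms. Each has the form
\[
\pm\tfrac14\hat\chi_{k-k'}\big\langle v_k,\cT^j(A-a(\omega_k))\,v'_{k'}\big\rangle,
\qquad v,v'\in\{p,q\},
\]
where $\cT X:=L_{\pm,k}^*XL_{\pm,k'}$ with the appropriate signs. On diagonal matrices, $\cT$ is $\cT_+$, $\cT_-$, or the complex conjugate of one of them. Lemma~\ref{l1} gives $\|\cT^j\|\le4b^2$. For any $J\ge1$ we claim that
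\begin{equation}
\Big\|\sum_{j=1}^J\cT^j(A-a(\omega_k))\Big\|\le C\kappa\Big(1+\frac{|k-k'|\eta}\Gamma\Big)^{-2/3}.
\label{ces}
\end{equation}
By (\ref{poisson}), the diagonal part of the sum telescopes to $B-\cT^JB$ and obeys this bound.

If $X$ has zero diagonal, then so does $\cS[X]$, and $\cS[X]_{mn}=\mathbb E[V_{mn}^2]X_{nm}$. By Cauchy--Schwarz, the absolute row and column sums of this matrix are at most $R\sigma\|X\|$. Hence $\|\cT X\|\le b^2R\sigma\Gamma^{-2}\|X\|$. Condition (\ref{cond}) gives $R\sigma\Gamma^{-2}\le c/\tau^2$, while $1+|k-k'|\eta/\Gamma\le C\tau$. The off-diagonal part is thus a geometric series that also obeys (\ref{ces}).

We now average over $j=1,\dots,J$. By Cauchy--Schwarz,
\[
\sum_l|\hat\chi_l|\,(1+|l|\eta/\Gamma)^{-2/3}\le C\sqrt{\Gamma/\eta}.
\]
Since $\sum_k\|v_k\|^2\le4$, Young's convolution inequality yields
\[
\langle\Psi,\mathbf A_\chi\Psi\rangle\le C\sqrt{\frac{J\eta}\Gamma}+\frac{C\kappa}J\sqrt{\frac\Gamma\eta}.
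\]
The choice $J=\lceil(\kappa\Gamma/\eta)^{2/3}\rceil$ completes the proof.
\end{proof}

\subsection{Return to the random matrix}

We use the following combination of Theorem~2.1 in \cite{bbv} and Theorem~2.6 in \cite{bv}. Let $X$ be a fixed Hermitian $d\times d$ matrix plus a sum of independent, centred Hermitian matrices of norm at most $R$. Suppose that $\|\mathbb E(X-\mathbb EX)^2\|\le\sigma^2$, and let $v^2$ be the norm of the covariance matrix of the entries of $X$. For $t\ge0$, with probability at least $1-(d+1)e^{-t}$, every eigenvalue of $X$ lies within
\begin{equation}
C_0\Big(v^{1/2}\sigma^{1/2}(\log d)^{3/4}+v\,t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+R\,t\Big)
\label{cite}
\end{equation}
of the spectrum of the free model of $X$. The constant $C_0$ is universal, and the bound does not involve $\mathbb EX$.

Put $\mathbf Y:=\bigoplus_k(H_0+V-\omega_k)$. For $s\ge0$ consider
\begin{equation}
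X_s:=\begin{pmatrix}\eta\,(2+s-\mathbf A_\chi/\epsilon_0)&\mathbf Y\\ \mathbf Y&-\eta/2\end{pmatrix}.
\end{equation}
Its free model is obtained by replacing $\mathbf Y$ by $\mathbf Y_{\rm f}$. Subtract a real number $x$ with $|x|<\eta/2$ from this free model. By Lemma~\ref{l2}, the Schur complement of the lower right block is
\[
\eta\Big(2+s-\frac{\mathbf A_\chi}{\epsilon_0}\Big)-x+\frac{\mathbf Y_{\rm f}^2}{\eta/2+x}\ \ge\ \frac\eta2 .
\]
So the free model has no spectrum in $(-\eta/2,\eta/2)$.

The random part of $X_s$ is the tensor product of $V$ with a fixed Hermitian unitary of size $2K$. Thus $R$ and $\sigma$ are those of (\ref{Rs}), while $d=2KD$ and $v^2\le4KR^2$. Take $t=C\tau$. Since $K$ and $\log d$ are $O(\tau)$ and $R\tau^2\le\sigma$, each term of (\ref{cite}) is at most $C(R\sigma^2\tau^2)^{1/3}$. By (\ref{cond}), their sum is at most $\eta/4$.

We apply this to the $O(\tau)$ multiples of $1/4$ between $0$ and $1+(1+b)/\epsilon_0$. Outside an event of probability $C\tau(d+1)e^{-t}$, none of these $X_s$ has an eigenvalue in $(-\eta/4,\eta/4)$. Hence $X_s$ is invertible for all $0\le s\le(1+b)/\epsilon_0$, and so is its Schur complement $\eta(2+s-\mathbf A_\chi/\epsilon_0)+2\mathbf Y^2/\eta$. This matrix is positive at the largest $s$. By continuity it is positive at $s=0$, that is,
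\begin{equation}
\mathbf A_\chi\le2\epsilon_0\,(1+\mathbf Y^2/\eta^2).
\label{finite}
\end{equation}

Finitely many $\chi$ will suffice. Real trigonometric polynomials $F$ of period $2T$ and degree less than $K$ form a space of dimension $2K-1$. Equip it with the norm $\|F\|_1:=(2T)^{-1}\int_0^{2T}|F|\,dt$. The unit sphere of the dual space has a $1/2$-net with at most $5^{2K}$ elements. By Hahn--Banach, each element is given by a function $\chi$ with $|\chi|\le1$. Thus
\begin{equation}
\|F\|_1\le2\max_\chi\frac1{2T}\int_0^{2T}\chi F\,dt ,
\label{net}
\end{equation}
where the maximum runs over the net. If the constant in $t=C\tau$ is large enough, (\ref{finite}) holds for the whole net with probability at least $1-e^{-\tau}$. From now on we work on this event, which refers neither to a state nor to $H$.

\subsection{Time averages}

By convexity it suffices to treat pure states. Let $\psi=P\psi$ be a unit vector and $\psi(t):=e^{-iHt}\psi$. With $\varphi(t):=\sqrt2\sin(\eta t/2)$, expand
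\[
\varphi(t)\psi(t)=\sum_{k\in\mathbb Z}e^{-i\omega_kt}\psi_k,\qquad0\le t\le2T .
\]
The function $\varphi$ vanishes at both ends, and $(H-i\partial_t)\varphi\psi=-i\varphi'\psi$. Parseval's identity therefore gives
\begin{equation}
\sum_k\|\psi_k\|^2=1,\qquad\sum_k\|(H-\omega_k)\psi_k\|^2=\eta^2/4 .
\label{pars}
\end{equation}
Since $\psi_k=P\psi_k$, the modes with $\omega_k\notin I'$ have total squared norm at most $(\eta/2\Gamma)^2$. Moreover, $\|(a(H)-a(\omega_k))\psi_k\|\le(b/\Gamma)\|(H-\omega_k)\psi_k\|$. Consequently, $\varphi(t)^2\langle\psi(t),(A-a(H))\psi(t)\rangle$ differs in the norm $\|\cdot\|_1$ by at most $C\eta/\Gamma$ from
\[
F(t):=\Re\sum_{\omega_k,\omega_{k'}\in I'}e^{i(\omega_k-\omega_{k'})t}\langle\psi_k,(A-a(\omega_k))\psi_{k'}\rangle .
\]
Let $\Psi$ collect the $K$ retained modes. The time average of $\chi F$ is $\langle\Psi,\mathbf A_\chi\Psi\rangle$. By (\ref{pars}) and the hypothesis on $H$, we have $\|\mathbf Y\Psi\|\le\eta/2+2/T\le2\eta$. Hence (\ref{finite}) and (\ref{net}) give $\|F\|_1\le20\epsilon_0$.

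Since $\varphi^2\ge1$ on $[T/2,3T/2]$, the bound (\ref{goal}) holds on this interval. As $\psi$ was arbitrary, it also holds on $[0,T]$. This proves Theorem~\ref{t2}.

\section{Weak banded perturbations}
\label{s5}

We now prove Theorem~\ref{t1} by verifying (C1) and (C2), with $b$ and $\kappa$ enlarged by constant factors. We replace each $E_n^0$ by the energy $x_\alpha$ of its cell. This changes $H_0$ by at most $\delta\le1/T$, which Theorem~\ref{t2} allows for. By (A1), $\cS$ acts on cell-constant vectors as the matrix $(w_{\alpha\beta})$. The parameter $\theta$ from (\ref{BW}) is as small as we wish.

\subsection{The Dyson equation}

Fix $E\in I'$ and $z=E+i\eta$, and let $o$ be the cell containing $E$. Put $\Lambda:=\sqrt{\Gamma\Delta}$ and $d_\beta:=\Gamma+|x_\beta-E|$. We call a cell near if $|x_\beta-E|\le\Lambda$, and far otherwise. For every $\alpha$, (A2) gives
\begin{equation}
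\sum_\beta\frac{w_{\alpha\beta}}{d_\beta}\le C\theta\Lambda,\qquad
\sum_\beta\frac{w_{\alpha\beta}}{d_\beta^2}\le C,\qquad
\sum_{\beta\ {\rm far}}\frac{w_{\alpha\beta}}{d_\beta^2}\le\frac{C\Gamma}\Lambda\le C\theta .
\label{sums}
\end{equation}
For near $\alpha$ we also have
\begin{equation}
\sum_\beta\frac{|w_{\alpha\beta}-w_{o\beta}|}{d_\beta}\le C\theta\Gamma .
\label{rows}
\end{equation}
Indeed, inside both bands the difference is $O(\delta\Gamma\Lambda/\Delta)$. The remaining $O(\Lambda/\delta)$ cells at the band edges have $d_\beta\ge\Delta/2$.

\begin{lemma}
\label{l3}
Equation (\ref{dyson}) has a cell-constant solution with
\begin{equation}
M_\beta=\frac{1+O(\theta)}{x_\beta-E-\varsigma(E)},\qquad|M_\beta|\le\frac C{d_\beta}.
\label{M}
\end{equation}
It satisfies (C1), and $\gamma_\beta\ge\Gamma/2$ on near cells.
\end{lemma}

\begin{proof}
By (A2), $|\varsigma|\le C\Gamma$ and $\Im\varsigma\ge\Gamma$. Consider the non-empty compact convex set of vectors $\Sigma$ with $\Im\Sigma\ge0$ and
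\[
|\Sigma_\alpha|\le C_1\theta\Lambda\ \ \text{(all $\alpha$)},\qquad
|\Sigma_\alpha-\Sigma_o|\le C_1\theta\Gamma\ \ \text{(near $\alpha$)},\qquad
|\Sigma_o-\varsigma|\le\Gamma/4 .
\]
Put $M_\beta:=(x_\beta-z-\Sigma_\beta)^{-1}$ and $u:=z+\Sigma_o$. Then $|x_\beta-u|\ge cd_\beta$ and $|\Sigma_\beta-\Sigma_o|\le2C_1\theta d_\beta$. For small $C_1\theta$ it follows that $|M_\beta|\le C/d_\beta$, with $C$ independent of $C_1$.

By (\ref{sums}) and (\ref{rows}), the vector $\cS[M]$ satisfies the first two bounds once $C_1$ is large enough. We fix such a $C_1$. Next, (\ref{sums}) and a Riemann sum estimate give
\[
\cS[M]_o=\sum_\beta\frac{w_{o\beta}}{x_\beta-u}+O(\theta\Gamma)
=\int_{E-\Delta}^{E+\Delta}\frac{f(E,y)}{y-u}\,dy+O(\theta\Gamma).
\]
In the integral, the constant $f(E,E)$ contributes $i\pi f(E,E)+O(\Gamma^2/\Delta)$. In the remainder we may replace $u$ by $E$, with error $O(\Gamma^2\Delta^{-1}\log(\Delta/\Gamma))$. Hence $\cS[M]_o=\varsigma+O(\theta\Gamma)$.

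The continuous map $\Sigma\mapsto\cS[M]$ thus preserves the set. Brouwer's theorem provides a fixed point, which satisfies (\ref{M}).

At this fixed point $\gamma=\eta+\Im\Sigma$ lies between $\Gamma/2$ and $C\Gamma$ on near cells, and is $O(\theta\Lambda)$ elsewhere. Inserting this into $\gamma=\eta+\cS[\gamma|M|^2]$ and using (\ref{sums}) gives $\gamma\le C\Gamma$ everywhere. Splitting into near and far cells gives $\cS[|M|^2]\le2\gamma/\Gamma+C\theta$.
\end{proof}

\subsection{Cell averages}
\label{s5b}

Let $E,E'\in I'$ and $\nu:=|E-E'|$. Primes refer to $E'$, and $\cT_\pm$ are formed with $M$ and $M'$. On diagonal matrices, (\ref{M}) implies
\begin{equation}
\|\cT_\pm\|\le C\Gamma\sum_\beta\frac\delta{d_\beta d'_\beta}\le C\,(1+\nu/\Gamma)^{-2/3}.
\label{decay}
\end{equation}
Write $A_{\rm d}=\bar A+A^\perp$, where $\bar A$ equals $\bar A_\alpha$ on $\cB_\alpha$. To obtain (C2), it suffices to solve
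\begin{equation}
(1-\cT_\pm)B_1=\bar A-a(E),\qquad(1-\cT_\pm)B_2=A^\perp
\label{two}
\end{equation}
with $\|B_1\|\le C$ and $\|B_2\|\le C\kappa$. Then $B=\cT_\pm(B_1+B_2)$ satisfies (\ref{poisson}) by (\ref{decay}). In this subsection we construct $a$ and $B_1$, and all vectors are cell-constant.

There is a constant $C_2$ such that $\|\cT_\pm\|\le1/2$ for $\nu\ge C_2\Gamma$. In that case a Neumann series gives $B_1$ for any bounded $a$. So let $\nu\le C_2\Gamma$, and put $\Phi_\pm(X):=(\cT_\pm X)_o$.

By (\ref{rows}), $\cT_\pm X$ equals $\Phi_\pm(X)+O(\theta\|X\|)$ on near cells. By (\ref{sums}), far cells contribute $O(\theta\|X\|)$ to a second application of $\cT_\pm$. Hence
\begin{equation}
\|\cT_\pm^2X-\Phi_\pm(X)\,\cT_\pm1\|\le C\theta\|X\| .
\label{rank}
\end{equation}
Put $u:=E+\varsigma(E)$ and $u':=E'+\varsigma(E')$. Using (\ref{M}), replacing sums by integrals over $\mathbb R$, and taking residues, we find
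\begin{equation}
\Phi_-(1)=O(\theta),\qquad\Phi_+(1)=\frac{2\pi if(E,E)}{u'-\bar u}+O(\theta).
\label{phi}
\end{equation}
In particular, $|\Phi_+(1)|\ge c$.

\emph{The map $\cT_-$.} Equations (\ref{rank}) and (\ref{phi}) give $\|\cT_-^3\|\le C\theta$. Hence $\|(1-\cT_-)^{-1}\|\le C$, which settles this case of (\ref{two}).

Subtracting two Dyson equations shows that $h:=M^{-1}-M'^{-1}$ solves $(1-\cT_-)h=z'-z$. Thus $\|h\|\le C\nu$, and $M'-M=MM'h$. Let $\cT^0$ and $\cT^1$ denote $\cT_+$ at the pairs $(E,E)$ and $(E',E')$. It follows that
\begin{equation}
\|\cT_+-\cT^0\|+\|\cT^1-\cT^0\|\le C\nu/\Gamma .
\label{lip}
\end{equation}

\emph{The map $\cT_+$.} Given $X$, let $\mu_1:=\Phi_+(X)/\Phi_+(1)$. Then
\[
X=(1-\cT_+)(1+\cT_+)(X-\mu_1)+\mu_1+\cT_+^2(X-\mu_1).
\]
By (\ref{rank}), the last term has norm at most $C\theta\|X\|$. We repeat the step with that term and sum the resulting geometric series. This gives a vector $G$ and a number $\mu$, both linear in $X$, such that
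\begin{equation}
X=(1-\cT_+)G+\mu,\qquad\|G\|+|\mu|\le C\|X\|,\qquad\mu=\mu_1+O(\theta\|X\|).
\label{split}
\end{equation}
Subtracting Dyson equations once more, we see that $g:=(M^*)^{-1}-M'^{-1}=h+2i\gamma$ solves $(1-\cT_+)g=z'-\bar z$. Since $\|g\|\le C\Gamma$, (\ref{split}) shows that $1-\cT_+$ is invertible, with
\begin{equation}
\|(1-\cT_+)^{-1}\|\le\frac{C\Gamma}{|z'-\bar z|}.
\label{inv}
\end{equation}

\emph{The function $a$.} We define $a(E)$ and $G_E$ by applying (\ref{split}) to $X=\bar A$ at $E'=E$:
\[
\bar A=(1-\cT^0)G_E+a(E).
\]
The number $a(E)$ is real, bounded, and linear in $\bar A$. By (\ref{M}) and (\ref{phi}), it satisfies (\ref{BW}). Moreover,
\[
\bar A-a(E)=(1-\cT_+)G_E+(\cT_+-\cT^0)G_E .
\]
The last term is $O(\nu/\Gamma)$ by (\ref{lip}), which compensates the denominator in (\ref{inv}). Hence (\ref{two}) has a solution with $\|B_1\|\le C$.

Finally, (\ref{lip}) gives $(1-\cT^1)(G_{E'}-G_E)=a(E)-a(E')+X$ with $\|X\|\le C\nu/\Gamma$. Applying (\ref{split}) to this $X$, with $\cT^1$, we obtain
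\[
(1-\cT^1)G=a(E)-a(E')+\mu,\qquad\|G\|\le C,\qquad|\mu|\le C\nu/\Gamma .
\]
Since $(1-\cT^1)\gamma'=\eta$, necessarily $G=(a(E)-a(E')+\mu)\gamma'/\eta$. As $\|\gamma'\|\ge\Gamma/2$, this implies
\[
|a(E)-a(E')|\le C(\eta+\nu)/\Gamma .
\]
We keep the values $a(\omega_k)$, interpolate linearly between them, and extend by constants. The resulting function has Lipschitz constant $C/\Gamma$. On $I$ it differs from the previous one by $O(\eta/\Gamma)$, so (\ref{BW}) still holds.

\subsection{Variations within the cells}

The vector $A^\perp$ has mean zero on every cell. The maps $\cT_\pm$ preserve this property, because $s_{mn}$ is symmetric, (A1) holds, and $M,M'$ are cell-constant.

Let $\mathcal U X:=\cS[|M||M'|X]$. By (A3) and induction, the root mean square of $\cT_\pm^jA^\perp$ over $\cB_\alpha$ is at most $2\lambda^j(\mathcal U^j1)_\alpha$. Writing $\mathcal U^j1$ as a sum over paths and applying Cauchy--Schwarz, we get $\|\mathcal U^j1\|\le\|L_+^j\|\,\|(L_+')^j\|\le C$ from Lemma~\ref{l1}.

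The maximum over a cell exceeds the root mean square by at most a factor $\sqrt D$. Since also $\|\cT_\pm^j\|\le C$, we arrive at
\[
\sum_{j\ge0}\|\cT_\pm^jA^\perp\|\le C+C\sum_{j\ge1}\min\{1,\sqrt D\,\lambda^j\}\le C\kappa .
\]
The series $B_2:=\sum_{j\ge0}\cT_\pm^jA^\perp$ solves (\ref{two}). This establishes (C2) and completes the proof of Theorem~\ref{t1}.

\section{Implications}
\label{s6}

\subsection{Macroscopic energy windows}

For an arbitrary observable, $a(E)$ may vary appreciably on the scale $\Gamma$. Thermalization in a wider window therefore needs some information about $A$. A condition on the unperturbed microcanonical averages is enough.

Let $o$ be a cell that meets $I_\mic$, and suppose that
\begin{equation}
|\bar A_\alpha-\bar A_o|\le\epsilon'+|x_\alpha-x_o|/E_*\qquad\text{for all }\alpha,
\end{equation}
where $E_*$ is a macroscopic energy scale. Then, under the hypotheses of Theorem~\ref{t1} and with probability at least $1-2e^{-\tau}$, all states of $H=H_0+V$ supported in $I_\mic$ satisfy
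\begin{equation}
\frac1T\int_0^T\big|\Tr\{\rho(t)A\}-\Tr\{\rho_\mic A\}\big|\,dt
\le4\epsilon+2\epsilon'+C\,\frac{|I_\mic|+\sqrt{\Gamma\Delta}}{E_*}.
\label{macro}
\end{equation}

To see this, apply (\ref{therm}) to $(A-\bar A)/2$, for which $a=0$. This gives the term $4\epsilon$. For any unit vector $\psi$ supported in $I_\mic$,
\[
\|(\bar A-\bar A_o)\psi\|\le\epsilon'+(|I_\mic|+\|V\|+2\delta)/E_* .
\]
Finally, $\|\ell+\ell^*\|\le2\sigma$, so (\ref{cite}) gives $\|V\|\le3\sigma$ with probability at least $1-e^{-\tau}$.

Thus equilibration and thermalization hold for the same Hamiltonian and the same states, in windows that may be far wider than $\Gamma$. This resolves the difficulty left open in \cite{rei}. The individual diagonal elements of $A$ in the basis of $H_0$ may fluctuate arbitrarily about their cell averages.

\subsection{Limits of sparsity}

A logarithmic number of entries per row is necessary. In example (i), fix $\Gamma$ and $\Delta$, let $\delta\to0$, and suppose that $Z\le\frac12\log(\Gamma/\delta)$. A given row of $V$ vanishes with probability at least $e^{-Z(1+o(1))}$. The expected number of vanishing rows of either parity in a fixed subinterval of $I$ therefore diverges. Two rows share only one entry, so a second moment estimate shows that both parities occur with probability tending to one.

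Vanishing rows give exact eigenstates of $H$. On them, the observable $A=\operatorname{diag}((-1)^n)$ takes both values $\pm1$ in that subinterval, and the strong ETH fails. When $\log D$ is comparable to $\log(\Gamma/\delta)$, the critical number of entries per row thus lies between the orders $\log D$ and $(\log D)^4$.

\section{Comparison with other approaches}
\label{s7}

The closest rigorous result is that of Cipolloni, Erd\H os, and Henheik \cite{ceh}. They admit any $H_0$ and a wide range of couplings, but their perturbation is a full Wigner matrix. The Wigner-type ensembles of \cite{er} include dense bands whose width is comparable to the matrix size. The sparse ensembles treated by Henheik and Knowles \cite{hk} are permutation invariant, which excludes both an energy band and a non-trivial $H_0$.

Where these works apply, their ETH errors are of order $D^{-1/2}$ in the mean-field regime, up to small factors, and are much better than (\ref{eps}). Theorem~\ref{t1} goes beyond them in the admitted perturbations and in the dynamical statement (\ref{goal}). The latter does not follow from bounds on single matrix elements, because the accumulated contributions of the many frequencies below $1/T$ need not be small.

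Finite-time relaxation under Wigner perturbations was proved in \cite{ehrr} for an initial state fixed in advance. Statements about all initial states go back to von Neumann and to Goldstein and coworkers \cite{gol}, with explicit times in \cite{ght}. They rely on Haar distributed eigenvectors or subspaces and concern a non-equilibrium subspace of small relative dimension. Here the observable is arbitrary, and the eigenvectors are far from Haar distributed.

Several ingredients of our proof have known origins. The Fock space factorization and the use of block matrices are standard in the study of free operator norms \cite{leh,ht}. The maps $1-\cT_\pm$ are the stability operators of the Dyson equation \cite{aek,er}. The vectors $p$ and $q$ are analogues of the non-backtracking eigenfunctions of Anantharaman and Sabri \cite{as}, who proved ergodicity of most eigenvectors on large graphs. Strong convergence has been used for quantum mixing on Schreier graphs, again in an averaged sense \cite{bls}. What we add is the estimate of Lemma~\ref{l1}, which holds for every vector, and its conversion into a bound for all trajectories of the finite system.

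\section{Summary and conclusions}

We have proved the strong ETH for Deutsch's model with banded, sparse, non-Gaussian perturbations, starting only from the distribution of the matrix entries. It follows from a stronger property: with high probability, every state in the energy window is close to equilibrium for most of every time interval that is long compared with $\kappa^2/\Gamma$. For observables with slowly varying microcanonical averages, this equilibrium is the thermal one.

Some limitations remain. We do not expect the exponent $1/6$ or the fourth power of $\log D$ to be optimal. The explicit hypotheses of Theorem~\ref{t1} require $\Gamma/\Delta$ to be below a constant, while for stronger coupling Theorem~\ref{t2} gives a criterion that must still be checked. Finally, the entries of $V$ are independent. A genuine few-body interaction repeats the same matrix element many times, and that case is not covered.

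\end{document}
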